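\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tf}{\widetilde f}
\newcommand{\tg}{\widetilde g}
\newcommand{\tr}{\operatorname{tr}}

\title{The Matrix Discrete Dressing Chain:\\ Integrability for Every Period and Exact Growth of Multivaluedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete dressing chain is the $(0,n)$-periodic reduction of the lattice Korteweg--de Vries equation. Evripidou, van der Kamp and Zhang proved that this two-valued correspondence is Liouville integrable when $n$ is odd. We allow the variables to be $d\times d$ matrices, which makes the correspondence $\binom{2d}{d}$-valued, and prove Liouville integrability for all periods $n\geq3$, all sizes $d\geq1$ and all non-zero parameters. We determine the exact number of values of the $l$-th iterate, which is a polynomial in $l$ of degree $2d-1$. We also give an explicit birational branch. For positive parameters it moves an open set of positive definite data on compact tori, and for equal or very general parameters it has no rational integrals independent of those we construct.
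\end{abstract}

\section{Introduction}

A periodic sequence of Darboux transformations of a Schr\"odinger operator is governed by the dressing chain, which Veselov and Shabat \cite{VS} showed to be completely integrable when the period is odd. Evripidou, van der Kamp and Zhang \cite{EKZ} repeated the construction, starting from the discrete spectral problem of that chain. They arrived at the $(0,n)$-periodic reduction of the lattice Korteweg--de Vries (KdV) equation,
\begin{equation}\label{ddc}
\tf_i+\beta_{i+1}\tf_{i+1}^{-1}=f_{i+1}+\beta_if_i^{-1},\qquad i\in\Z/n\Z,
\end{equation}
which they named the discrete dressing chain. It is a two-valued correspondence $f\mapsto\tf$. Their main theorem states that it is Liouville integrable for odd $n$, with respect to a Lotka--Volterra bracket; the proof does not extend to even $n$. They also found relations between the two branches, which limit the $l$-th iterate to $2l$ values, cf.\ \cite{KQ}.

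Several related scalar systems are known to be integrable. For travelling wave reductions of the lattice KdV equation, which are single-valued, Liouville integrability was proved for periods $(s,1)$ in \cite{HKQT}, and for coprime periods with odd sum in \cite{HK}; see \cite{DSW} for recent work on their degree growth. Closer to \eqref{ddc} is the two-valued cross-ratio dynamics, which is integrable on twisted polygons of either parity \cite{AFIT}, see also \cite{AGR}. Its centroaffine version has the integrals of the dressing chain \cite{AFT}.

Equation \eqref{ddc} also makes sense when the $f_i$ are invertible $d\times d$ matrices and the $\beta_i$ are scalars. Noncommutative lattice equations of KdV type are well established \cite{BS,Xen}, and the period-one closure of the continuous matrix dressing chain is studied in \cite{AV}. Correspondences obtained by refactorising matrix polynomials go back to Moser and Veselov \cite{MV,Ves1}, and Veselov related their integrability to polynomial growth of the number of images \cite{Ves2,Ves3}. For \eqref{ddc} this leads to three questions.
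\begin{enumerate}\itemsep=0pt
\item Is the correspondence Liouville integrable when $n$ is even, or when $d>1$?
\item How many values does its $l$-th iterate have?
\item Are the Liouville tori compact, and are there any further integrals?
\end{enumerate}

In this paper we take arbitrary $n\geq3$ and $d\geq1$, and put
\begin{equation*}
r=\Big\lfloor\frac{n-1}{2}\Big\rfloor d^2 .
\end{equation*}
Theorem~\ref{thm:int} answers the first question. For all non-zero $\beta_i$ the correspondence preserves an explicit Poisson structure of rank $2r$, and it has $nd^2-r$ independent integrals in involution. Theorem~\ref{thm:growth} answers the second, again for all non-zero $\beta_i$, in terms of the lattice points of a hypersimplex. For $2\times2$ matrices, for instance, the $l$-th iterate has exactly $4l^3+2l$ values. Theorem~\ref{thm:tori} addresses the third. It provides compact tori for positive parameters, and shows that the number $nd^2-r$ is sharp for equal and for very general parameters.

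The case $d=1$ removes the parity restriction from \cite{EKZ}, and has close relatives in \cite{AFIT,AGR,AFT}. For $d>1$ we know of no earlier version of any of the three theorems.

\section{Background}\label{sec:back}

We fix $n\geq3$, $d\geq1$ and non-zero $\beta_1,\dots,\beta_n\in\C$, and write $B=\beta_1\cdots\beta_n$. Let $\cM$ be the space of $n$-periodic sequences of complex $d\times d$ matrices, with the pairing $\langle u,v\rangle=\sum_{i=1}^n\tr(u_iv_i)$. The shift $i\mapsto i+1$ on sequences is denoted by $S$. \emph{Generic} means outside a proper algebraic subset, and \emph{very general} means outside a countable union of such subsets.

For $f\in\cM$ with invertible terms we set
\begin{equation*}
g_i=\beta_if_i^{-1},\qquad F=f_n\cdots f_1,\qquad G=g_n\cdots g_1=B(f_1\cdots f_n)^{-1}.
\end{equation*}
As in \cite{EKZ} we use the maps
\begin{equation*}
N(f)=g,\qquad \phi(f)_i=f_i+g_{i+1},\qquad \psi(f)_i=f_{i+1}+g_i .
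\end{equation*}
Then $N$ is an involution, $\psi=\phi\circ N$, and \eqref{ddc} reads $\phi(\tf)=\psi(f)$. The operator $R$ on $\cM$ given by $(Ru)_i=\beta_if_i^{-1}u_if_i^{-1}$ is symmetric, and the transpose of $S$ is $S^{-1}$. Since $\delta g=-R\,\delta f$, we have
\begin{equation}\label{diff}
d\phi=S\big(S^{-1}-R\big),\qquad d\psi=S-R .
\end{equation}
On replacing $f$ by $tf$ with $t\to\infty$ we get $R\to0$, so $\phi$ and $\psi$ are dominant and generically finite.

To $x\in\cM$ we associate the operator $H(x)=S^2-xS+\beta$, which acts on sequences $y\colon\Z\to\C^d$ by $(Hy)_i=y_{i+2}-x_iy_{i+1}+\beta_iy_i$. One has
\begin{equation}\label{fact}
H(\phi(f))=(S-f)(S-g),\qquad H(\psi(f))=(S-g)(S-f),
\end{equation}
so a step of \eqref{ddc} is a Darboux transformation followed by a new factorisation. With $\Psi_i=(y_i,y_{i+1})^T$, the equation $Hy=zy$ becomes $\Psi_{i+1}=W_i\Psi_i$. We define
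\begin{equation*}
W_i=\begin{pmatrix}0&1\\ z-\beta_i&x_i\end{pmatrix},\qquad \cL(z)=W_n\cdots W_1,\qquad P(z,\mu;x)=\det\big(\mu-\cL(z)\big).
\end{equation*}
If $z$ differs from all $\beta_i$, then $\cL(z)$ represents $S^n$ on the $2d$-dimensional space $\ker(H-z)$. The roots of $P(0,\mu;x)$ will be called the \emph{multipliers} of $x$. Conjugating $W_i$ by $\operatorname{diag}(1,t)$ shows that, with the dependence on $\beta$ displayed,
\begin{equation}\label{scale}
P\big(t^2z,t^n\mu;tx,t^2\beta\big)=t^{2nd}P(z,\mu;x,\beta).
\end{equation}
Since $\det\cL(z)=\prod_i(\beta_i-z)^d$, it follows that $P$ has degree $nd$ in $z$, with leading coefficient $\pm1$.

\begin{Lemma}\label{lem:iso}
We have $P(z,\mu;\phi(f))=P(z,\mu;\psi(f))$. The multipliers of $\phi(f)$ are the eigenvalues of $G$ together with those of $F$.
\end{Lemma}

\begin{proof}
Let $z\neq0,\beta_1,\dots,\beta_n$. By \eqref{fact}, $S-g$ is an isomorphism from $\ker(H(\phi(f))-z)$ to $\ker(H(\psi(f))-z)$, and it commutes with $S^n$. This gives the first statement. For $z=0$ it maps $\ker H(\phi(f))$ onto $\ker(S-f)$ with kernel $\ker(S-g)$, and $S^n$ acts on these two spaces as $F$ and $G$.
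\end{proof}

\section{Explicit formulas and the number of branches}

The involution $N$ is one branch of \eqref{ddc}. As for any Riccati equation, a known solution allows us to find another one by solving a linear problem. Write $f^{-1}$ for the sequence $\big(f_i^{-1}\big)$, and define
\begin{equation}\label{M}
k=(1-RS)^{-1}f^{-1},\qquad M(f)_i=g_i+k_{i+1}^{-1}.
\end{equation}

\begin{Proposition}\label{prop:M}
The map $M$ is a birational branch of \eqref{ddc}. It preserves the conjugacy class of $F$, and $MNM=N$.
\end{Proposition}

\begin{proof}
The pair $(f,\tf)$ solves \eqref{ddc} if and only if there is $h\in\cM$ with $\tf_i=g_i+h_{i+1}$ and $\tg_i=f_i-h_i$. Given the first of these equations, the second is equivalent to
\begin{equation}\label{ric}
h_{i+1}f_i=\tf_ih_i=(g_i+h_{i+1})h_i .
\end{equation}
If all $h_i$ are invertible and $k_i=h_i^{-1}$, this reads $f_ik_i=1+k_{i+1}g_i$, that is, $(1-RS)k=f^{-1}$. For large $f$ the solution $k$ exists and has invertible terms, and
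\begin{equation}\label{large}
t^{-1}M(tf)\to Sf\qquad\text{as } t\to\infty .
\end{equation}
So $M$ is a rational branch, and it is the only branch for which all $h_i$ are invertible. It is dominant because $\phi\circ M=\psi$. Equation \eqref{ric} gives $\widetilde F=h_1Fh_1^{-1}$. Finally, if $\tf=M(f)$, then $(\tg,g)$ also solves \eqref{ddc}, with $h$ replaced by $-h$. Hence $g=M(\tg)$, which says that $MNM=N$. In particular $M$ is birational.
\end{proof}

For $d=1$ this is the non-trivial branch of \cite{EKZ}. In that case $R$ is multiplication by $R_i=\beta_i/f_i^2$, and
\begin{equation}\label{Mscalar}
M(f)_i=g_i+\frac{1-B/F^2}{\kappa_{i+1}},\qquad \kappa_i=\sum_{j=i}^{i+n-1}\frac{R_i\cdots R_{j-1}}{f_j}.
\end{equation}
For $d>1$ there are other branches. To describe them we need to know how the multipliers are permuted when $x$ varies.

\begin{Lemma}\label{lem:mon}
A generic $x\in\cM$ has $2d$ distinct multipliers, and their monodromy group is the symmetric group $\mathfrak S_{2d}$.
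\end{Lemma}

\begin{proof}
Take as base point $x=\phi(f)$ with $f$ generic diagonal. Its multipliers $F_{aa}$ and $B/F_{aa}$, $1\leq a\leq d$, are distinct. The $a$-th pair consists of the roots of $\mu^2-\tau\mu+B$, where $\tau$ is the trace of a scalar monodromy matrix. This trace is an affine function of $(x_n)_{aa}$, and its slope is a polynomial with leading term $(x_1\cdots x_{n-1})_{aa}$, hence non-zero. Moving $\tau$ around $2\sqrt B$ therefore transposes $F_{aa}$ and $B/F_{aa}$ and fixes the other multipliers. This settles $d=1$.

Let $d\geq2$. The set of $f$ for which the multipliers are distinct is connected. Its loops permute the eigenvalues of $F$ and of $G$ separately, giving a subgroup $\Gamma\subset\mathfrak S_d\times\mathfrak S_d$. Taking $f_2=\dots=f_n=1$ and varying $f_1$ shows that $\Gamma$ projects onto the first factor.

Next take $f_i=1$ for $i>3$, and let $f_1,f_2,f_3$ be block diagonal, with one $2\times2$ block and fixed generic diagonal entries elsewhere. In the block put
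\begin{equation*}
f_1=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad f_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad f_3=uf_1^{-1}f_2^{-1},\qquad u=\begin{pmatrix}p&1\\pq-1&q\end{pmatrix}.
\end{equation*}
Then $f_3f_2f_1=u$, while $f_1f_2f_3$ is conjugate to $\operatorname{diag}\big(2,\frac12\big)u$. Both have determinant $1$, and their traces are $p+q$ and $2p+q/2$. We keep the second trace at a generic value and move the first around $2$. This transposes two eigenvalues of $F$ and fixes those of $G$. Conjugating this element in $\Gamma$, we find $\mathfrak S_d\times1\subset\Gamma$. Together with the transpositions found first, this subgroup generates $\mathfrak S_{2d}$.
\end{proof}

Let $\widehat\cM$ be the variety of points $(x,\mu_1,\dots,\mu_{2d})$, where the $\mu_a$ are the multipliers of $x$, assumed distinct. By Lemma~\ref{lem:mon} it is irreducible. In what follows $J$ denotes a $d$-element subset of $\{1,\dots,2d\}$.

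\begin{Proposition}\label{prop:branches}
At a generic point of $\widehat\cM$ there is, for each $J$, exactly one $f_J\in\phi^{-1}(x)$ whose matrix $G$ has the eigenvalues $\mu_a$, $a\in J$. Thus \eqref{ddc} is $\binom{2d}{d}$-valued. The maps
\begin{equation*}
D_J(x,\mu)=\big(\psi(f_J),\mu\big)
\end{equation*}
are birational maps of $\widehat\cM$, and the inverse of $D_J$ is $D_{J^c}$, where $J^c$ is the complement of $J$.
\end{Proposition}

\begin{proof}
Let $E_J\subset\ker H(x)$ be spanned by the eigenvectors of $S^n$ with eigenvalues $\mu_a$, $a\in J$. If $\phi(f)=x$, then $\ker(S-g)$ is one of the spaces $E_J$, and it determines $f$.

Conversely, suppose that the evaluations $E_J\to\C^d$, $y\mapsto y_i$, are all bijective. Then $E_J=\ker(S-g)$ for some $g\in\cM$ with invertible terms. Put $f=N(g)$. The operator $H(x)-H(\phi(f))=(\phi(f)-x)S$ annihilates $E_J$, so $\phi(f)=x$.

The bijectivity condition is Zariski open. As $\phi$ is dominant, it holds somewhere for some $J$. After reordering the multipliers it holds somewhere for each $J$, and by irreducibility it holds generically for all $J$.

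By Lemma~\ref{lem:iso}, $D_J$ maps to $\widehat\cM$. The point $N(f_J)$ is the preimage of $\psi(f_J)$ under $\phi$ that corresponds to $J^c$, and $\psi(N(f_J))=x$. Hence $D_{J^c}D_J$ is the identity.
\end{proof}

\section{Polynomial growth of multivaluedness}

Each step of \eqref{ddc} involves $\binom{2d}{d}$ choices, but most sequences of choices lead to the same points.

\begin{Theorem}\label{thm:growth}
For all $n\geq3$, $d\geq1$, $l\geq1$ and all non-zero $\beta_i$, the $l$-th iterate of \eqref{ddc} takes exactly
\begin{equation}\label{count}
\binom{2d}{d}\sum_{j=0}^{d-1}(-1)^j\binom{2d}{j}\binom{(d-j)l+d-1}{2d-1}
\end{equation}
values at a generic point. This is a polynomial in $l$ of degree $2d-1$.
\end{Theorem}

The proof consists of finding all relations between the maps $D_J$. Let $e_1,\dots,e_{2d}$ be the standard basis of $\Z^{2d}$, and $e_J=\sum_{a\in J}e_a$. The first lemma is a form of Bianchi permutability. It is proved by the kernel argument familiar from Crum's theorem, cf.\ \cite{ZPZ}.

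\begin{Lemma}\label{lem:perm}
The product $D_{J_l}\cdots D_{J_1}$ depends only on $m=e_{J_1}+\dots+e_{J_l}$.
\end{Lemma}

\begin{proof}
Start at a generic point, and let $H=H_0,H_1,\dots,H_l$ be the successive operators. By \eqref{fact}, $H_{j-1}=A_jC_j$ and $H_j=C_jA_j$, where $A_j$ and $C_j$ are monic of order one, and $S^n$ has the eigenvalues $\mu_a$, $a\in J_j$, on $\ker C_j$. The operator $Q=C_l\cdots C_1$ satisfies
\begin{equation*}
QH=H_lQ,\qquad A_1\cdots A_lQ=H^l .
\end{equation*}
So $\ker Q$ is a subspace of $\ker H^l$ that is invariant under $H$ and $S^n$. Each $C_j$ is surjective on sequences, so $S^n$ has characteristic polynomial $\prod_a(\mu-\mu_a)^{m_a}$ on $\ker Q$.

Let $K_a\subset\ker H^l$ be the generalised eigenspace of $S^n$ for $\mu_a$. On $K_a$ the operator $H$ is nilpotent with one-dimensional kernel, so it has at most one invariant subspace of each dimension. Therefore $m$ determines $\ker Q=\bigoplus_a(K_a\cap\ker Q)$.

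The elements of $\ker Q$ take arbitrary values at any $l$ consecutive sites, so no non-zero operator of lower order annihilates them. Hence $\ker Q$ determines the monic operator $Q$. Since $Q$ is surjective, it determines $H_l$.
\end{proof}

\begin{Lemma}\label{lem:order}
For $d=1$ the map $M$ has infinite order.
\end{Lemma}

\begin{proof}
Consider the hypersurface $\Sigma=\big\{F=\sqrt B\big\}$, which is preserved by $N$. Up to a constant, the ratio of two terms of $\kappa_i$ in \eqref{Mscalar} is a monomial $f_jf_{j+1}^2\cdots f_{j'-1}^2f_{j'}$ with $0<j'-j<n$. As $n\geq3$, this is not a power of $F$. The terms of $\kappa_i$ are therefore linearly independent on $\Sigma$, and $\kappa_i$ does not vanish identically there. Thus $M$ is regular and equal to $N$ at a generic point of $\Sigma$, and $M^2$ fixes such a point.

The derivative of $M^2$ at this point is the identity on the tangent space of $\Sigma$, and it preserves $dF$. So it is unipotent. If $M$ had finite order, this derivative would be the identity. A germ of finite order is conjugate to its linear part, so $M^2$ would be the identity. This contradicts \eqref{large}, since $S^2\neq1$ on $\cM$.
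\end{proof}

\begin{Lemma}\label{lem:free}
Two products of $l$ maps $D_J$ are different if their vectors $m$ are different.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:perm}, $e_J\mapsto D_J$ extends to a homomorphism from the lattice generated by the $e_J$ to the group of birational maps of $\widehat\cM$. Its kernel is invariant under $\mathfrak S_{2d}$. Suppose that the kernel contains a non-zero vector $u$ with coordinate sum zero. Choose $a,b$ with $u_a\neq u_b$, and subtract from $u$ its image under the transposition $(a\,b)$. We find that $s(e_a-e_b)$ is in the kernel for some $s\neq0$. By symmetry so is $s(e_1-e_{d+1})$. Thus $\big(D_JD_{J'}^{-1}\big)^s$ is the identity for $J=\{1,2,\dots,d\}$ and $J'=\{d+1,2,\dots,d\}$.

Restrict this to diagonal $x$, with $\mu_a,\mu_{d+a}$ the multipliers of the $a$-th diagonal entry. The maps $D_J^{\pm1}$ and $D_{J'}^{\pm1}$ are regular at generic points of this locus, preserve it, and act on the entries separately. On the first entry $D_J$ and $D_{J'}^{-1}$ both act as the scalar map $D_{\{1\}}$. This map is conjugate to the scalar map $M$ by $f\mapsto(\phi(f),G,F)$, because $M$ preserves $F$. So $M^{2s}$ is the identity, contrary to Lemma~\ref{lem:order}.
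\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Order the multipliers of $\psi(f)$ in any way. The values of the $l$-th iterate at $f$ are the preimages under $\phi$ of the points obtained from $\psi(f)$ by the maps $D_{J_{l-1}}\cdots D_{J_1}$. For generic $f$ each such point has $\binom{2d}d$ preimages. By Lemmas~\ref{lem:perm} and~\ref{lem:free} and the irreducibility of $\widehat\cM$, the points correspond bijectively to the sums $e_{J_1}+\dots+e_{J_{l-1}}$.

These sums are precisely the vectors $m\in\Z^{2d}$ with
\begin{equation*}
0\leq m_a\leq l-1,\qquad m_1+\dots+m_{2d}=d(l-1).
\end{equation*}
Indeed, for $l>1$ such a vector has at most $d$ coordinates equal to $l-1$ and at least $d$ non-zero ones. So we can subtract $e_J$, where $J$ indexes $d$ largest coordinates, and use induction.

The number of these vectors is the coefficient of $t^{d(l-1)}$ in $\big(1-t^l\big)^{2d}(1-t)^{-2d}$, which is the sum in \eqref{count}. It is the Ehrhart polynomial of the hypersimplex $\big\{m\in[0,1]^{2d}\colon\sum m_a=d\big\}$, evaluated at $l-1$. This polytope has dimension $2d-1$.
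\end{proof}

\begin{Remark}
For $d=1$ the number \eqref{count} is $2l$, as stated in \cite{EKZ}. For $d=2$ it is $4l^3+2l=6,36,114,264,\dots$. The assumption $n\geq3$ is needed even for $d=1$: if $n=2$, then $\psi=S\circ\phi$, and the number of values does not grow.
\end{Remark}

\section{Complete integrability for every period and matrix size}

We call a correspondence on a space of dimension $m$ \emph{Liouville integrable} if two conditions hold. First, all its local branches preserve a rational Poisson structure, of generic rank $2r$ say. Second, there are $m-r$ functionally independent rational functions in involution that are invariant under all branches. The main result of the paper is the following.

\begin{Theorem}\label{thm:int}
For all $n\geq3$, $d\geq1$ and all non-zero $\beta_i$, the correspondence \eqref{ddc} is Liouville integrable. It preserves the Poisson structure \eqref{Pi}, of rank $2r$ with $r=\big\lfloor\frac{n-1}2\big\rfloor d^2$, and it has $nd^2-r$ independent integrals in involution, which are polynomials in the entries of $x=\phi(f)$.
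\end{Theorem}

We construct the Poisson structure first, and then turn to the integrals.

\subsection{The Poisson structure}

Gradients are taken with respect to $\langle\cdot,\cdot\rangle$. In the variables $x$ we use the constant bracket
\begin{equation}\label{pi}
\{U,V\}=\langle\nabla U,\pi\nabla V\rangle,\qquad \pi=S-S^{-1},
\end{equation}
and write $X_V=\pi\nabla V$. For $d=1$ this is $\{x_i,x_{i+1}\}=1$, the constant bracket of the dressing chain \cite{VS}. The image of $\pi$ is spanned by the sequences $\zeta^i\xi$, with $\xi$ a matrix, $\zeta^n=1$ and $\zeta^2\neq1$. So $\pi$ has rank $2r$. In the variables $f$ we use the bivector
\begin{equation}\label{Pi}
\Pi=\big(S^{-1}-R\big)^{-1}-(S-R)^{-1}.
\end{equation}

\begin{Lemma}\label{lem:poisson}
The bivector $\Pi$ is a Poisson structure of rank $2r$, and both $\phi$ and $\psi$ are Poisson maps from $\Pi$ to $\pi$. Consequently every local branch $\phi^{-1}\circ\psi$ of \eqref{ddc} preserves $\Pi$.
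\end{Lemma}

\begin{proof}
By \eqref{diff},
\begin{align*}
d\psi\,\Pi\,(d\psi)^T&=(S-R)\,\Pi\,\big(S^{-1}-R\big)=(S-R)-\big(S^{-1}-R\big)=\pi,\\
d\phi\,\Pi\,(d\phi)^T&=S\big(S^{-1}-R\big)\,\Pi\,(S-R)S^{-1}=S\pi S^{-1}=\pi .
\end{align*}
Since $\psi$ is generically a local isomorphism, $\Pi$ satisfies the Jacobi identity and has the same rank as $\pi$.
\end{proof}

For $d=1$, $n$ of either parity and $1\leq i<j\leq n$, formula \eqref{Pi} reads
\begin{equation*}
\{f_i,f_j\}=\frac{R_{i+1}\cdots R_{j-1}-R_{j+1}\cdots R_{i+n-1}}{1-R_1\cdots R_n},\qquad R_i=\frac{\beta_i}{f_i^2}.
\end{equation*}
This is not the Lotka--Volterra bracket of \cite{EKZ}.

We next choose $nd^2-2r$ independent Casimirs of $\pi$ that take the same values at $\phi(f)$ and $\psi(f)$. For odd $n$ we take the entries of $x_1+\dots+x_n$. For even $n$ the entries of $x_{\rm o}=x_1+x_3+\dots+x_{n-1}$ and $x_{\rm e}=x_2+x_4+\dots+x_n$ are Casimirs. Passing from $\phi(f)$ to $\psi(f)$ interchanges $x_{\rm o}$ and $x_{\rm e}$, so we take the entries of
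\begin{equation*}
x_{\rm o}+x_{\rm e}\qquad\text{and}\qquad (x_{\rm o}-x_{\rm e})_{11}\,(x_{\rm o}-x_{\rm e}).
\end{equation*}
We refer to these functions as the \emph{invariant Casimirs}.

\subsection{Complete integrability}

The remaining integrals are the coefficients of $P$, regarded as a polynomial in $z$ and $\mu$.

\begin{Proposition}\label{prop:inv}
The coefficients of $P$ are in involution with respect to \eqref{pi}.
\end{Proposition}

\begin{proof}
For generic $(x,z)$ the roots $\mu$ of $P$ are simple. It suffices to show that a root $\mu$ at $z$ commutes with a root $\mu'$ at $z'\neq z$. Let $\Psi_i=(y_i,y_{i+1})^T$ be a column solution and $\Lambda_i$ a row solution of
\begin{equation*}
\Psi_{i+1}=W_i\Psi_i,\qquad \Lambda_i=\Lambda_{i+1}W_i,\qquad \Psi_{i+n}=\mu\Psi_i,\qquad \Lambda_{i+n}=\mu^{-1}\Lambda_i,\qquad \Lambda_i\Psi_i=1 .
\end{equation*}
Then $\Lambda_i=\big((z-\beta_i)\eta_i,\ \eta_{i-1}\big)$, for row vectors $\eta_i$ satisfying
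\begin{equation}\label{adj}
\eta_{i-1}=\eta_ix_i+(z-\beta_{i+1})\eta_{i+1}.
\end{equation}
From $\delta\log\mu=\sum_{i=1}^n\Lambda_{i+1}\,\delta W_i\,\Psi_i$ we get $(\nabla\log\mu)_i=y_{i+1}\eta_i$. Let primes refer to $(z',\mu')$, and put
\begin{equation*}
p_i=\eta_iy'_i,\qquad q_i=\eta_{i-1}y'_{i+1},\qquad p'_i=\eta'_iy_i,\qquad q'_i=\eta'_{i-1}y_{i+1}.
\end{equation*}
Then $\{\log\mu,\log\mu'\}=\sum_{i=1}^n(q_ip'_i-p_iq'_i)$. The scalars $w_i=\Lambda_i\Psi'_i$ and $w'_i=\Lambda'_i\Psi_i$ satisfy
\begin{alignat*}{2}
w_i&=q_i+(z-\beta_i)p_i,\qquad& w_{i+1}&=q_i+(z'-\beta_i)p_i,\\
w'_i&=q'_i+(z'-\beta_i)p'_i,\qquad& w'_{i+1}&=q'_i+(z-\beta_i)p'_i,
\end{alignat*}
where the right column follows from $w_{i+1}-w_i=\Lambda_{i+1}(W'_i-W_i)\Psi'_i$ and its analogue for $w'$. Hence
\begin{equation*}
w_{i+1}w'_{i+1}-w_iw'_i=(z-z')(q_ip'_i-p_iq'_i).
\end{equation*}
The product $w_iw'_i$ is $n$-periodic, so the sum over a period vanishes.
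\end{proof}

\begin{Proposition}\label{prop:ind}
For every $\beta$, the Hamiltonian vector fields of the coefficients of $P$ span a space of dimension $r$ at a generic point.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:inv} the dimension is at most $r$. By \eqref{scale} its generic value is the same for $\beta$ and $t^2\beta$. Letting $t\to0$, we see that it suffices to find a point where the dimension is $r$ when $\beta=0$. (The polynomial $P$ is defined for this value as well.)

Let $A=\operatorname{diag}(A_1,\dots,A_d)$ be generic, and consider the symplectic leaf
\begin{equation*}
x_i=A+\sum_{\zeta^n=1,\ \zeta^2\neq1}\zeta^i\xi^\zeta ,
\end{equation*}
whose $2r$ coordinates are the entries of the matrices $\xi^\zeta$. We need $r$ functions of the coefficients of $P$ that are independent on this leaf.

Fix a generic $\kappa\in\C$, and let $H=S^2-xS$ act on the $nd$-dimensional space of sequences with $S^ny=\kappa^ny$. At $\xi=0$ it has the eigenvectors $y_i=(\kappa\zeta)^ie_b$, where $\zeta^n=1$ and $e_b$ is a standard basis vector of $\C^d$. The eigenvalues $\kappa^2\zeta^2-A_b\kappa\zeta$ are distinct and non-zero. They are roots of $P(\,\cdot\,,\kappa^n)$, which has degree $nd$, so they are simple roots. For small $\xi$ the eigenvalues are therefore analytic functions of the coefficients of $P$.

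Let $z_a(\kappa)$ be the eigenvalue near $\kappa^2-A_a\kappa$. The perturbation sends $\kappa^ie_a$ to $-\kappa\sum_{b,\zeta}\xi^\zeta_{ba}(\kappa\zeta)^ie_b$. It has no diagonal part, and second-order perturbation theory gives
\begin{equation*}
z_a(\kappa)=\kappa^2-A_a\kappa+\sum_{b=1}^d\ \sum_{\zeta^2\neq1}\frac{\kappa\zeta}{(1-\zeta^2)\kappa-A_a+\zeta A_b}\;\xi^\zeta_{ba}\,\xi^{1/\zeta}_{ab}+O\big(|\xi|^3\big).
\end{equation*}
For fixed $a$, the coefficients in this sum have poles at $\kappa=(A_a-\zeta A_b)/\big(1-\zeta^2\big)$. These poles are non-zero and pairwise distinct, since $A$ is generic. So the coefficients are linearly independent functions of $\kappa$. For each $a,b,\zeta$, a linear combination of the $z_a(\kappa)$ at finitely many values of $\kappa$ is then equal to
\begin{equation*}
\mathrm{const}+\xi^\zeta_{ba}\,\xi^{1/\zeta}_{ab}+O\big(|\xi|^3\big).
\end{equation*}
Because $\zeta\neq1/\zeta$, these products split the $2r$ coordinates into $r$ disjoint pairs. The $r$ products are functionally independent, and hence so are $r$ functions having them as leading terms.
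\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take the invariant Casimirs, together with $r$ coefficients of $P$ whose Hamiltonian vector fields are generically independent. These are $nd^2-r$ independent functions in involution. Each of them satisfies $I\circ\phi=I\circ\psi$, by construction or by Lemma~\ref{lem:iso}. So $\phi(\tf)=\psi(f)$ implies $I(\phi(\tf))=I(\phi(f))$. Lemma~\ref{lem:poisson} completes the proof.
\end{proof}

\begin{Remark}
For $d=1$ we obtain $(n+1)/2$ integrals if $n$ is odd, and $n/2+1$ if $n$ is even. For $n=4$ they can be taken to be
\begin{equation*}
x_1+x_2+x_3+x_4,\qquad (x_1+x_3)(x_2+x_4),\qquad x_1x_2x_3x_4-\sum_{i=1}^4\beta_ix_{i+1}x_{i+2}.
\end{equation*}
\end{Remark}

\section{Invariant tori and the absence of further integrals}

When all $\beta_i$ are positive, let $\cP$ be the set of $f\in\cM$ such that every $f_i$ is Hermitian positive definite and every eigenvalue of $F$ has modulus greater than $\sqrt B$. It is a non-empty open subset of the real space of Hermitian sequences.

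\begin{Theorem}\label{thm:tori}
Let $n\geq3$ and $d\geq1$.
\begin{enumerate}\itemsep=0pt
\item[$1)$] If all $\beta_i$ are positive, then $M$ is regular on $\cP$ and maps $\cP$ into itself. Almost every point of $\cP$ lies on a compact $r$-dimensional torus on which a power of $M$ acts as a translation.
\item[$2)$] If the $\beta_i$ are all equal, or if $\beta\in\C^n$ is very general, then the maximal number of functionally independent rational integrals of $M$ is $nd^2-r$. The same therefore holds for the correspondence \eqref{ddc}.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of item $1)$]
Let $f\in\cP$. The operator $(RS)^n$ acts on the first term of a sequence by $u\mapsto BF^{-1}u(F^*)^{-1}$, and on the other terms by the same formula with cyclic conjugates of $F$. Its spectral radius is less than $1$. Hence $k=\sum_{j\geq0}(RS)^jf^{-1}$ converges and has positive definite terms, and so does $M(f)$. As $M$ preserves the conjugacy class of $F$, we have $M(f)\in\cP$.

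By \eqref{diff}, $\phi$ and $\psi$ are local diffeomorphisms on $\cP$. They are also injective on $\cP$. Indeed, $G=B(F^*)^{-1}$, so $\ker(S-g)$ is the spectral subspace of $\ker H(\phi(f))$ for the multipliers of modulus less than $\sqrt B$. Likewise $\ker(S-f)$ is the spectral subspace of $\ker H(\psi(f))$ for the others. Thus $\phi$ conjugates $M$ to an injective Poisson map $D=\psi\circ\phi^{-1}$ of the open set $\Omega=\phi(\cP)$ into itself.

The bracket \eqref{pi} is real on Hermitian sequences, and we check that the integrals can be chosen real. Let $\eta$ solve \eqref{adj}, and let $c_i=(\beta_i-z)c_{i-1}$. Then $y_{i+1}=c_i\eta_i^T$ solves $H\big(x^T\big)y=zy$. With $b(z)=\prod_i(\beta_i-z)$ this gives
\begin{equation*}
P\big(z,\mu;x^T\big)=\mu^{2d}\,b(z)^{-d}\,P\big(z,b(z)/\mu;x\big).
\end{equation*}
For Hermitian $x$ we have $x^T=\bar x$. So the real and imaginary parts of the coefficients of $P$ are linear combinations of these coefficients. Let $\mathcal I$ be the real polynomial map formed by the real and imaginary parts of the coefficients of $P$ and of the invariant Casimirs. Its components are in involution, and its maximal rank is $nd^2-r$.

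The level sets of $\mathcal I\circ\phi$ in $\cP$ are compact. On such a set $\sum_i(f_i+g_i)$ is fixed, which bounds the positive definite matrices $f_i$ and $f_i^{-1}$. The multipliers are fixed too, which keeps the eigenvalues of $F$ away from the circle of radius $\sqrt B$.

The points where $\mathcal I$ has lower rank have an image of dimension less than $nd^2-r$. So almost every point of $\Omega$ lies on a level set along which the rank is maximal. Such a level set is a compact $r$-dimensional manifold, and its tangent spaces are spanned by the commuting Hamiltonian vector fields of the integrals. It is therefore a finite union of tori. The map $D$ permutes these tori and commutes with the flows, so a power of $D$ is a translation on each of them.
\end{proof}

For item $2)$ we replace $\beta_i$ by $\beta_i+\alpha$. This shifts $z$ in $P$, so it changes the map but not the tori. We need two lemmas. The first is related to the spectrality property of B\"acklund transformations found by Kuznetsov and Sklyanin \cite{KS}.

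\begin{Lemma}\label{lem:spec}
Let $D_\alpha$ be the map $D$ for the parameters $\beta_i+\alpha$. Let $\chi_\alpha(x)$ be the logarithm of the product of the $d$ roots of $P(-\alpha,\mu;x)$ of largest modulus. Then $\partial_\alpha D_\alpha=-X_{\chi_\alpha}\circ D_\alpha$.
\end{Lemma}

\begin{proof}
Let a dot denote $\partial_\alpha$ at fixed $x=\phi(f)$, and put $x'=\psi(f)$. We have $\dot g=f^{-1}-R\dot f$ and $\dot f+S\dot g=0$, so $\dot f=-\big(S^{-1}-R\big)^{-1}f^{-1}$. Hence
\begin{equation*}
\dot x'=(S-R)\dot f+f^{-1}=-\pi\big(S^{-1}-R\big)^{-1}f^{-1}.
\end{equation*}
On the other hand $\chi_\alpha(\psi(f))=\sum_i\log\det f_i$, and the gradient of this function of $f$ is $f^{-1}$. By \eqref{diff} we get $\big(S^{-1}-R\big)\nabla\chi_\alpha(x')=f^{-1}$.
\end{proof}

\begin{Lemma}\label{lem:span}
For generic $x\in\Omega$, and $\alpha$ ranging over any small interval around $0$, the vectors $X_{\chi_\alpha}(x)$ span the same space as the Hamiltonian vector fields of all the coefficients of $P$.
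\end{Lemma}

\begin{proof}
We first show that, for generic $x$, continuation in $z$ induces every permutation of the roots $\mu_a(z)$ of $P$. Over a Zariski open set of $x$, the complement of the discriminant of $P$ in the $(x,z)$-space is a fibration by punctured lines. The monodromy group of a fibre is thus a normal subgroup of the total monodromy group, which is $\mathfrak S_{2d}$ by Lemma~\ref{lem:mon}. So it suffices to find a transposition in it.

For $\beta=0$ and $x_i=A$ generic diagonal, the roots are $\kappa^n$ with $\kappa^2-A_a\kappa=z$. A small circle around $z=-A_1^2/4$ gives a transposition. This persists under small changes of $(x,\beta)$. By \eqref{scale}, it occurs for the given $\beta$ on a non-empty open set of $x$, and hence for generic $x$.

Now suppose that a covector $\lambda$ annihilates all $X_{\chi_\alpha}(x)$, and let $\partial_v$ be the derivative in the direction $v=\pi\lambda$. Then, for one set $J$ and all $z$ in an interval,
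\begin{equation*}
\sum_{a\in J}\partial_v\log\mu_a(z)=0,\qquad\text{where}\quad \partial_v\log\mu_a=-\frac{\partial_vP}{\mu\,\partial_\mu P}\bigg|_{\mu=\mu_a(z)} .
\end{equation*}
By analytic continuation in $z$ this holds for every $d$-element set $J$, so each term vanishes. Then $\partial_vP$, which has degree less than $2d$ in $\mu$, has $2d$ distinct roots. Hence $\partial_vP=0$, and $\lambda$ annihilates the Hamiltonian vector fields of all the coefficients of $P$.
\end{proof}

\begin{proof}[Proof of item $2)$]
Start with $\beta=(1,\dots,1)$. Choose a torus $\mathbb T\subset\Omega$ as in item $1)$, passing through a point to which Lemma~\ref{lem:span} applies. Choose $s>0$ such that $D^s(\mathbb T)=\mathbb T$. By compactness and the implicit function theorem, $D_\alpha$ is defined on the level set containing $\mathbb T$ for small real $\alpha$, and it is analytic in $\alpha$. It preserves this level set and commutes with the flows. So $D_\alpha^s$ is a translation of $\mathbb T\cong\mathbb R^r/\Z^r$ by a vector $\theta(\alpha)$ that depends analytically on $\alpha$.

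By Lemma~\ref{lem:spec}, $\theta'(\alpha)=-sX_{\chi_\alpha}$, and by Lemma~\ref{lem:span} these vectors span $\mathbb R^r$. For non-zero $j\in\Z^r$ the function $j\cdot\theta(\alpha)$ is therefore not constant, and it takes integer values at only countably many $\alpha$. We can thus choose $\alpha$ with $j\cdot\theta(\alpha)\notin\Z$ for all such $j$. By Kronecker's theorem the orbits of $D_\alpha^s$ are dense in $\mathbb T$.

For $\beta^0=(1+\alpha,\dots,1+\alpha)$ we have found a point $f^0$ whose $M$-orbit is dense in a union of $r$-dimensional tori of Hermitian sequences. The complex Zariski closure of this orbit has dimension at least $r$. So some $r$ matrix entries $u_1,\dots,u_r$ of $f$ are algebraically independent on it.

For each $q\geq1$, the monomials in $u_1,\dots,u_r$ of degree at most $q$ are then linearly independent on the orbit. Evaluating them at suitable iterates $M^j(f)$, we obtain a determinant $\Delta_q(f,\beta)$ that is regular and non-zero at $\big(f^0,\beta^0\big)$. For $\beta=\beta^0$, and for very general $\beta$, all the $\Delta_q(\,\cdot\,,\beta)$ are thus non-zero rational functions. For such $\beta$ the orbit of a very general $f$ has a Zariski closure of dimension at least $r$.

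If $M$ had $nd^2-r+1$ independent rational integrals, a very general orbit would lie in a subvariety of dimension $r-1$, which is a contradiction. The bound $nd^2-r$ is attained, by Theorem~\ref{thm:int}. Finally, the scaling $(f,\beta)\mapsto\big(tf,t^2\beta\big)$ carries the case $\beta^0$ to all other cases of equal parameters.
\end{proof}

\begin{Remark}
Theorems~\ref{thm:growth} and~\ref{thm:int} hold for all non-zero parameters, whereas our proof of item $2)$ leaves out a countable union of proper algebraic subsets. We have not determined whether further rational integrals actually occur for any of these exceptional parameters.
\end{Remark}

\end{document}
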